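\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\vt}{\vartheta}
\newcommand{\ls}{\lesssim}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title[Blowup profiles and instability for a complex heat equation]{Blowup profiles and instability for a complex semilinear heat equation with an arbitrary power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
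We study the equation
\[
\partial_tu=\Delta u+u^p,\qquad u=u_1+iu_2\in\C,
\]
in $\R^n$, for all $n\ge1$ and $p>1$. We determine every possible behavior of the imaginary part of a Type I solution with the standard blowup profile at a point $a$. Unless the solution is real, there is a nonzero homogeneous polynomial $P$ of degree $m\ge2$ such that
\[
u_2(x,T)=\frac{|u(x,T)|^p}{(2|\ln|x-a||)^m}\big(P(x-a)+o(|x-a|^m)\big)\quad\text{as }x\to a .
\]
Every such polynomial occurs, and we give expansions with optimal remainders in a full neighborhood of the singularity. We also prove the instability suspected by Nouaili and Zaag and by Duong: single point blowup with the standard profile has codimension $n+1$, and prescribing $P$ raises the codimension to $\binom{n+m}{n}$. Finally, Type I blowup of any kind is nongeneric among uniformly continuous data. When $p$ is an integer, a generic decaying datum that blows up does so with Type II rate.
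\end{abstract}

\maketitle

\section{Introduction}

\subsection{Earlier work}

This paper concerns the problem
\begin{equation}\label{eq}
\partial_tu=\Delta u+u^p,\qquad u(0)=u_0\in L^\infty(\R^n,\C),
\end{equation}
where $n\ge1$, $p>1$ and $u=u_1+iu_2$. If $p$ is an integer, put $\Omega=\C$. Otherwise put $\Omega=\{\re u\ge0\}$ and use the principal power. A \emph{solution} on $[0,T)$ is an $\Omega$-valued mild solution that is bounded on $\R^n\times[0,T']$ for every $T'<T$. Since $u^p$ is $C^1$ on the convex set $\Omega$, solutions are unique, and they are classical for $t>0$.

An unbounded solution with $T<\infty$ is said to blow up at time $T$. Comparison with the ODE then gives
\begin{equation}\label{lower}
\|u(t)\|_{L^\infty}\ge\kappa(T-t)^{-\frac1{p-1}},\qquad \kappa=(p-1)^{-\frac1{p-1}}.
\end{equation}
The blowup is of \emph{Type I} if $(T-t)^{1/(p-1)}\|u(t)\|_{L^\infty}$ is bounded, and of \emph{Type II} otherwise. Given $a\in\R^n$, we write
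\[
\tau=T-t,\quad s=-\ln\tau,\quad y=\frac{x-a}{\sqrt\tau},\quad w(y,s)=w_1+iw_2=\tau^{\frac1{p-1}}u(x,t),
\]
and
\[
q=\frac p{p-1},\qquad f_0(z)=\kappa\Big(1+\frac{|z|^2}{4q}\Big)^{-\frac1{p-1}}.
\]

\medskip
\textbf{$(i)$ The real case.} For Sobolev subcritical $p$, all blowup is of Type I \cite{GK87,GMS}. The profile $w\approx f_0(y/\sqrt s)$ arises in the classification results of Filippas and Kohn \cite{FK} and of Herrero and Vel\'azquez \cite{HV93}. Solutions with this profile were constructed by Bricmont and Kupiainen \cite{BK} and by Merle and Zaag \cite{MZ97}. It is stable \cite{MZ97}, and it is generic in one dimension \cite{HV92}. Finer estimates are in \cite{DGZ}. Fermanian Kammerer and Zaag \cite{FZ} expanded the difference of two such solutions in Hermite modes, and Nguyen and Zaag \cite{NgZ} realized every quadratic mode.

\medskip
\textbf{$(ii)$ The complex case.} For $p=2$ and $n=1$, the equation is related to the viscous Constantin--Lax--Majda model. Schochet's explicit solutions \cite{Sch} blow up when a pole reaches the real axis; see \cite{ALSS} for their rate. Blowup criteria are given in \cite{GNSY}, and the complex singularities of real solutions are studied in \cite{FKW1,FKW2}.

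Nouaili and Zaag \cite{NZ} constructed a nonreal solution with the profile $f_0$ for $p=2$, and described $w_2$ for bounded $y$. For $p=2$ and $n=1$, Harada \cite{Ha1} classified the Type I solutions with $w_2\to0$. In the case of the profile $f_0$, he showed that $w_2$ behaves like $s^{-m}e^{(1-m/2)s}$ times a Hermite polynomial of degree $m$, and he derived the intermediate and final profiles. See also \cite{Ha2} on nonsimultaneous blowup.

Duong obtained a profile for $w_2$ valid in all of $\R^n$, first for integer $p$ \cite{Du1} and then for all $p>1$ \cite{Du2}. The main theorem of \cite{Du2} provides a solution such that
\begin{equation}\label{duong}
\|w-f_0(y/\sqrt s)\|_{L^\infty}\le Cs^{-1/2},\qquad \|sw_2-g_0(y/\sqrt s)\|_{L^\infty}\le Cs^{-p_1/2},
\end{equation}
where $g_0(z)=|z|^2f_0(z)^p$ and $0<p_1<\min(\frac{p-1}4,\frac12)$. In each of \cite{NZ,Du1,Du2}, the constructed behavior is suspected to be unstable.

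\subsection{Statement of the results}

For all $p$ and $n$, we find which imaginary parts can accompany $f_0$, the true size of the errors in \eqref{duong}, and the exact degree of instability.

\begin{definition}
We call $a$ a \emph{standard blowup point} if the blowup is of Type I and, for some $K_0>0$,
\[
\sup_{|z|\le K_0}|w(z\sqrt s,s)-f_0(z)|\to0\quad\text{as }s\to\infty .
\]
We say that $u$ \emph{blows up only at $a$} if it is bounded on $\{|x-a|\ge\epsilon\}\times(0,T)$ for every $\epsilon>0$.
\end{definition}

The expansions use the following quantities:
\begin{gather*}
\nu=\frac{n+4}{2q},\qquad \sigma=s-\nu\ln s,\\
r=\min\big\{\sqrt{|x-a|^2+\tau},\,e^{-1}\big\},\qquad \ell=-\ln r^2,\qquad L=-\ln\Big(\tau+\frac{r^2}\ell\Big)-\nu\ln\ell .
\end{gather*}
Note that $L=\ell+O(\ln\ell)$ as $r\to0$. For a polynomial $P$, we denote by $\cP=e^{-\tau\Delta}P$ the polynomial solution of the heat equation that equals $P$ at $t=T$.

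\begin{theorem}[Existence, with a prescribed imaginary part]\label{T1}
Let $p>1$, and let $P\neq0$ be a real homogeneous polynomial of degree $m\ge2$ on $\R^n$. For all sufficiently small $T$, equation \eqref{eq} has a solution on $[0,T)$ with $\inf\re u>0$ that blows up only at the origin. The origin is a standard blowup point, and the following hold.
\begin{itemize}
\item[$i)$] As $(x,t)\to(0,T)$,
\begin{align}
u&=\kappa\Big[\tau+\frac{|x|^2-2n\tau}{4qL}+O\Big(\frac{r^2}{\ell^2}\Big)\Big]^{-\frac1{p-1}},\label{main1}\\
u_2&=\frac{|u|^p}{L^m}\Big[\cP+O\Big(\frac{r^m}\ell\Big)\Big].\label{main2}
\end{align}
\item[$ii)$] Let $g_P=Pf_0^p$. For large $s$,
\begin{align}
\|w-f_0(y/\sqrt\sigma)\|_{L^\infty(\R^n)}&\le C/s,\label{unif1}\\
\|\sigma^{m/2}e^{(m/2-1)s}w_2-g_P(y/\sqrt\sigma)\|_{L^\infty(\R^n)}&\le C/s\qquad\text{if }m<2q.\label{unif2}
\end{align}
The condition $m<2q$ always holds for $m=2$.
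\item[$iii)$] The limit $u^*(x)=\lim_{t\to T}u(x,t)$ exists for $x\ne0$. Put $\ell_*=2|\ln|x||$ and $L_*=\ell_*+(1-\nu)\ln\ell_*$. As $x\to0$,
\[
u^*=\Big[\frac{(p-1)^2|x|^2}{4pL_*}\Big]^{-\frac1{p-1}}\Big(1+O\Big(\frac1{\ell_*}\Big)\Big),\qquad
u_2^*=\frac{|u^*|^p}{L_*^m}\Big[P(x)+O\Big(\frac{|x|^m}{\ell_*}\Big)\Big].
\]
\end{itemize}
\end{theorem}

There are no other possibilities.

\begin{theorem}[Classification]\label{T2}
Let $p>1$, and let $u$ be any solution of \eqref{eq} for which the origin is a standard blowup point. Then \eqref{main1} holds. Moreover, either $u$ is real on $\R^n\times(0,T)$, or \eqref{main2} holds for a unique $m\ge2$ and a unique real homogeneous polynomial $P\ne0$ of degree $m$. In the latter case, item $iii)$ holds near the origin, and item $ii)$ holds if $u$ blows up only at the origin.
\end{theorem}

\begin{remark}[Optimal rates]
The solutions of \cite{Du1,Du2} have $P=|x|^2$. For $m=2$ and $z=y/\sqrt s$, expanding \eqref{unif1} and \eqref{unif2} gives, uniformly in $\R^n$,
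\[
w-f_0(z)=\frac{\nu\ln s}{2s}\,z\cdot\nabla f_0+O\Big(\frac1s\Big),\qquad
sw_2-g_P(z)=\frac{\nu\ln s}{s}\Big(g_P+\frac z2\cdot\nabla g_P\Big)+O\Big(\frac1s\Big).
\]
Both norms in \eqref{duong} are therefore asymptotic to positive multiples of $(\ln s)/s$. The remainders in \eqref{main1} and \eqref{main2} cannot be replaced by $o(\cdot)$ in Theorem \ref{T2}, since the scaling symmetry of \eqref{eq} shifts $L$ by an arbitrary constant. For real solutions, iterated logarithms of this kind are familiar from formal asymptotics; see for instance \cite{FKW1}.
\end{remark}

\begin{remark}[Simultaneous blowup and change of sign]
By \eqref{main2}, $|u_2|\le Cr^{m-2q}\ell^{q-m}$, and this size is attained by $u_2^*$ on every ray where $P\ne0$. Hence $u_2$ is unbounded near the singularity if and only if $m<2p/(p-1)$. Otherwise it tends to zero there. In all cases $u_2$ changes sign at distance $O(\sqrt{T-t})$ from the origin, because $e^{-\Delta}P$ has zero Gaussian mean.
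\end{remark}

We turn to stability. Let $\mathcal M\subset L^\infty(\R^n,\C)$ be the set of data whose solution blows up only at one point, this point being standard. If $p\notin\N$, we also require $\inf\re u>0$. The blowup time and point are free. Let $\mathcal M_P\subset\mathcal M$ consist of the data with a given polynomial $P\neq0$.

\begin{theorem}[Exact codimension]\label{T3}
For all $p>1$, the set $\mathcal M$ is a nonempty countable union of $C^\infty$ submanifolds of $L^\infty$ of real codimension $n+1$. If $P$ has degree $m$, the same holds for $\mathcal M_P$, with codimension $\binom{n+m}n$. In particular, $\mathcal M$ is meagre and has empty interior.
\end{theorem}

\begin{remark}
The solutions of \cite{NZ,Du1,Du2} belong to $\mathcal M$. Boundedness away from the origin follows from their uniform profile estimates and \cite[Theorem 2.1]{GK89}, and $\re u\ge\frac12$ is proved in \cite{Du2}. So they are unstable, and the behavior \eqref{duong} has codimension $(n+1)(n+2)/2$.
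\end{remark}

The instability does not depend on the profile. Let $BUC$ denote the bounded uniformly continuous functions $\R^n\to\C$, and $C_0$ those that vanish at infinity.

\begin{theorem}[Type I blowup is nongeneric]\label{T4}\leavevmode
\begin{itemize}
\item[$i)$] For all $p>1$, the data that lead to Type I blowup form a meagre subset of $BUC$.
\item[$ii)$] Let $p\ge2$ be an integer, let $t_*>0$, and let $X=BUC$ or $X=C_0$. Let $\mathcal B$ be the set of $u_0\in X$ that blow up at a time $T\le t_*$ and satisfy $\limsup_{|x|\to\infty}|u_0|<\kappa t_*^{-1/(p-1)}$. Then the data that lead to Type II blowup contain a dense $G_\delta$ subset of $\mathcal B$.
\end{itemize}
\end{theorem}

\begin{remark}
Thus, for integer $p$ and in every dimension, each blowup datum in $C_0$, real or not, is a uniform limit of complex data with Type II blowup. We do not determine the Type II rates. Theorem \ref{T2} does not cover flat or degenerate profiles; for $p=2$ and $n=1$, the flat ones are treated in \cite{Ha1}.
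\end{remark}

\subsection{The strategy of the proof}

We work with $v=u^{1-p}/(p-1)$, a classical substitution (see for instance \cite{FKW1}). Near the singularity, the linearized equation for $v$ is a uniformly small perturbation of the heat equation. A single Duhamel step then converts Gaussian $L^2$ bounds into pointwise bounds up to $t=T$, so the inner and outer regions are treated together. Solutions are constructed by a contraction of Lyapunov--Perron type, which also gives the smooth dependence needed for Theorem \ref{T3}.

The analysis of modes follows the ideas of \cite{FK,HV93,MZ98,FZ,Ha1}. Vanishing to infinite order is excluded by a frequency function, as in \cite{Poon}. Transversality comes from backward uniqueness, a standard device in genericity proofs such as \cite{HV92}. Theorem \ref{T4} rests on a separate argument: a uniform Type I bound forces the blowup time to be invariant under imaginary translations of $x$.

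Section \ref{S2} sets the notation and derives the profiles formally. Section \ref{S3} proves Theorem \ref{T1}, assuming the expansions of Theorem \ref{T2}. These are proved independently in Section \ref{S4}. Sections \ref{S5} and \ref{S6} prove Theorems \ref{T3} and \ref{T4}. The appendices contain the linear estimates and some Taylor expansions.

\section{Derivation of the profiles (formal approach)}\label{S2}

\subsection{Modeling the problem}

We take $a=0$, use $(x,\tau)$ as coordinates, and write $\Box=\partial_t-\Delta$. Let $c\ge0$ be a constant; it is zero except in Section \ref{S5}. Where $\arg(u+c)$ is small enough, the function $v=(u+c)^{1-p}/(p-1)$ satisfies $u=\kappa v^{-1/(p-1)}-c$ and
\begin{equation}\label{veq}
\Box v=-1+N(v),\qquad N(v)=-q\frac{(\nabla v)^2}v+1-\frac{u^p}{(u+c)^p}.
\end{equation}
Here $(\nabla v)^2=\sum_j(\partial_jv)^2$. Polar coordinates give
\begin{equation}\label{polar}
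u_2=-|u+c|^p\,(\im v)\,\big(1+O(|\arg(u+c)|^2)\big).
\end{equation}

We work on strips $S_{\tau_0}=\R^n\times\{0<\tau\le\tau_0\}$ with $\tau_0=e^{-s_0}\le e^{-2}$. For a function $h$ on a strip, put
\[
[h]=|h|+r|\nabla h|,\qquad \hat h(y,s)=h(e^{-s/2}y,e^{-s}).
\]
The equation $\Box h=f$ is equivalent to
\[
\partial_s\hat h+\A\hat h=e^{-s}\hat f,\qquad \A=-\Delta+\tfrac12y\cdot\nabla .
\]

The operator $\A$ is self-adjoint in $L^2_\rho$, where $\rho=(4\pi)^{-n/2}e^{-|y|^2/4}$. The norm of this space is written $\|\cdot\|$. The eigenvalues of $\A$ are $j/2$, $j\ge0$, and we denote the spectral projections by $\Pi_j$. The range of $\Pi_j$ consists of the polynomials $H_P=e^{-\Delta}P$ with $P$ homogeneous of degree $j$. We put $H=|y|^2-2n$ and $\cH=|x|^2-2n\tau$. The Hermite recurrences give
\begin{equation}\label{herm}
\Pi_m(y\cdot\nabla g)=m\Pi_mg+2\Delta\Pi_{m+2}g,\qquad \Pi_mH\Pi_m=4m\Pi_m .
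\end{equation}
If $P$ has degree $m$, then $\hat\cP=e^{-ms/2}H_P$ and $x\cdot\nabla\cP=m\cP+2\tau\Delta\cP$.

Two further weights are used throughout:
\[
Y=\frac r{\sqrt\tau}\in[1,\jy],\qquad \vt=\frac{r^2}{r^2+\ell\tau}=\frac{Y^2}{Y^2+\ell},
\]
where $\jy=(1+|y|^2)^{1/2}$. Since $s=\ell+2\ln Y$ and $\ell\ge2$,
\begin{equation}\label{weights}
\ell\le s\le\ell Y,\qquad \frac1{2\ell}\le\vt\le\min\Big(1,\frac{Y^2}s\Big)\le \frac{Y^{2/3}}{s^{1/3}},\qquad \frac{\tau\vt}{r^2}=\frac1s+O\Big(\frac{Y^2}{s^2}\Big).
\end{equation}
In particular, for nonnegative exponents, a function bounded by $r^j\ell^{-\gamma}\vt^\beta Y^k$ has Gaussian norm $O(e^{-js/2}s^{-\gamma-\beta})$.

On any region $r\ge r_1>0$, the weights $r$, $\ell$, $\vt$ are comparable to $1$. A function bounded there contributes $O(e^{-js})$, for every $j$, to Gaussian norms. For such functions we only check estimates for small $r$. Finally, $\chi(x)\in[0,1]$ is a smooth cutoff equal to $1$ for $|x|\le r_0$ and supported in $|x|<2r_0$, where $r_0$ is small.

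\subsection{Inner and outer expansions}

This subsection is formal and is not used in the proofs.

For bounded $y$, insert $v/\tau\approx1+\alpha(s)H$ in \eqref{veq} and project on $H$. This gives $\alpha'\approx-4q\alpha^2+4q(2n+8)\alpha^3$, hence $1/\alpha\approx4q\sigma$.

For large $y$, neglect $\Delta v$ and try $v=\tau+|x|^2/(4qL)$ with $L$ slowly varying. Then $\partial_tL\approx1/v$, so $L\approx-\ln v+C(x)$. Matching with $L\approx\sigma$ gives the function $L$ of the introduction.

The imaginary part $h$ of $v$ solves approximately the linearized equation $\Box h=-x\cdot\nabla h/(Lv)$. This suggests that $h$ is a multiple of $L^{-m}\cP$.

\section{Existence of the blowup solutions in Theorem \ref{T1}}\label{S3}

\subsection{Formulation of the problem}

Let $m\ge2$ and $0<\gamma\ne m$. We use the following spaces of continuous real functions on $S_{\tau_0}$; in $E_{m,\gamma}$, the gradient is also required to be continuous:
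\[
\|h\|_{E_{m,\gamma}}=\sup\frac{[h]}{r^m\ell^{-\gamma}},\qquad
\|f\|_{F_{m,\gamma}}=\sup\frac{|f|}{r^{m-2}\ell^{-\gamma}Y^{2/3}}+\sup_{s\ge s_0}s^{\gamma+1}e^{(m/2-1)s}\|\Pi_m\hat f(s)\| .
\]
By \eqref{weights},
\begin{equation}\label{Fbound}
\|f\|_{F_{m,\gamma}}\ls\sup\frac{|f|}{\vt r^{m-2}\ell^{-\gamma}}.
\end{equation}
Put $m'=m-1$ if $\gamma<m$, and $m'=m$ if $\gamma>m$. Fix a linear map $Z$ from the polynomials of degree at most $m+2$ to $C_c^\infty(B_1)$ such that $\Pi_{\le m+2}Z$ is the identity. Define the operator $J_m$ by
\[
\widehat{J_mh}=e^ss^{-1}Z\Pi_m(y\cdot\nabla\hat h).
\]
It represents the only part of the linearized nonlinearity that is not small in these norms.

We treat two settings together, the second being needed only in Section \ref{S5}:
\begin{itemize}
\item[(S1)] $P\ne0$ has degree $m$, and $\gamma=m+\frac18$;
\item[(S2)] $P=0$, $m=2$ and $\gamma=\frac54$.
\end{itemize}
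Separating real and imaginary parts, we put
\[
\mathbf E=E_{2,5/4}\oplus iE_{m,\gamma},\quad \mathbf F=F_{2,5/4}\oplus iF_{m,\gamma},\quad \mathbf J=J_2\oplus iJ_m,\quad \boldsymbol\Pi=\Pi_{\le1}\oplus i\Pi_{\le m'},
\]
and we let $\mathbf Z$ act by the corresponding maps $Z$. The approximate solution is
\[
\Phi=\tau+\chi\Big(\frac{\cH}{4qL}-i\frac{\cP}{L^m}\Big)+1-\chi .
\]
We fix $r_0$ so small that, for $\tau\le r_0^2$, we have $|\Phi|\approx\tau+r^2/\ell$ and $|\arg\Phi|<\frac14\min(1,p-1)$.

\subsection{The linear problem}

\begin{lemma}\label{Llin}
Let $f\in F_{m,\gamma}$, and let $\varphi\in C_b^1(\R^n)$ be real with $\Pi_{\le m'}\varphi=0$. There is a unique $h\in E_{m,\gamma}$ such that
\[
\Box h+J_mh=f,\qquad (1-Z\Pi_{\le m'})\hat h(s_0)=\varphi .
\]
It satisfies $\|h\|_{E_{m,\gamma}}\le C\|f\|_{F_{m,\gamma}}+C(\tau_0)\|\varphi\|_{C_b^1}$, where the first constant is independent of $\tau_0$.
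\end{lemma}

\begin{proof}
For $j\le m+2$, put $a_j=e^{ms/2}\Pi_j\hat h$ and $f_j=e^{(m/2-1)s}\Pi_j\hat f$. By \eqref{herm}, a solution must satisfy
\[
a_j'=\frac{m-j}2a_j+f_j\quad(j\ne m),\qquad a_m'=-\frac msa_m-\frac2s\Delta a_{m+2}+f_m .
\]
Here $f_j=O(s^{-\gamma})$ and $f_m=O(s^{-\gamma-1})$. The values $a_j(s_0)$ with $j>m'$ are prescribed by $\varphi$.

This system has exactly one solution of size $O(s^{-\gamma})$. Indeed, integrate from $s_0$ for $j>m$ and from infinity for $j<m$. Then $(s^ma_m)'=O(s^{m-\gamma-1})$, which we integrate from $s_0$ if $\gamma<m$ and from infinity if $\gamma>m$. When $\varphi=0$, all constants are independent of $s_0$.

The $a_j$ determine $J_mh$ and $\hat h(s_0)$, which proves uniqueness. Conversely, solve the heat equation with this initial value and the resulting source $f-J_mh$. The projections of its solution satisfy the same linear ODEs with the same initial values, so they are the $a_j$.

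The term $J_mh$ is supported in $|y|\le1$ and is $O(r^{m-2}\ell^{-\gamma})$. The modes $j>m+2$ are bounded by the forward Duhamel formula. Hence $\|\hat h(s)\|\ls e^{-ms/2}s^{-\gamma}$, and Lemma \ref{Lpoint}(i) with $Q=0$ gives the estimate.
\end{proof}

Applying the lemma to both components, we obtain a solution operator $\mathcal G(f,\varphi)\in\mathbf E$, defined for $f\in\mathbf F$ and $\boldsymbol\Pi\varphi=0$.

\subsection{The nonlinear term}

\begin{lemma}\label{Lnl}
Let $v^0$ be defined on $S_{\tau_1}$, with $v^0-\Phi\in\mathbf E$, $|v^0|\gtrsim\tau+r^2/\ell$ and $\sup|\arg v^0|<\pi/2$. If $p\notin\N$, assume also that the corresponding $u^0$ satisfies $\inf\re u^0>0$. There is $\delta>0$ such that, for $K\ge1$ and $\tau_0\le\tau_1$, the map
\[
\mathcal N(h)=N(v^0+h)-N(v^0)+\mathbf Jh
\]
is $C^\infty$ from the open convex set
\[
\mathcal O=\{h\in\mathbf E:\ \|h\|_{\mathbf E}<K,\ \sup|h/v^0|<\delta\}
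\]
to $\mathbf F$. Moreover, $\|D\mathcal N\|\le C(K)s_0^{-1/8}$ on $\mathcal O$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that the conditions on $|v^0|$, $\arg v^0$ and $\re u^0$ persist, with a uniform margin, for $v=v^0+h$. Then all derivatives of $N$ are bounded away from the singularity. Near it, Lemma \ref{LN} applies with $\beta=\frac14$. In both settings, $[\im v]\ls r^m\ell^{-\gamma+1/8}$.

Let $k=k_1+ik_2$ have norm $1$ in $\mathbf E$. By \eqref{N3} and \eqref{N4},
\[
|\im N'(v)k_1|\ls\frac\vt\ell\cdot\frac{\ell[\im v]}{r^2}\cdot\frac{\ell[k_1]}{r^2}\ls\vt^{9/8}r^{m-2}\ell^{-\gamma}.
\]
Together with \eqref{N2}, this gives
\[
\im(N'(v)k)=-\frac\vt{r^2}x\cdot\nabla k_2+O(\vt^{9/8}r^{m-2}\ell^{-\gamma}).
\]
By \eqref{N2} alone, the same formula holds for the real part, with $(k_1,2,\frac54)$ in place of $(k_2,m,\gamma)$.

By \eqref{weights}, the pointwise part of the norm of $N'(v)k$ is $O(s_0^{-1/3})$. That of $\mathbf Jk$ is $O(s_0^{-1})$. Since $\tau\vt/r^2=1/s+O(Y^2s^{-2})$, the term $\mathbf Jk$ cancels the leading term in the projections that enter the norm of $\mathbf F$. What remains has norm $O(s_0^{-1/8})$.

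Now consider $N^{(j)}(v)$ on unit vectors of $\mathbf E$, for $j\ge1$. By \eqref{N3}, it is $O(\vt\ell^{-5/4})$. Its imaginary part is $O(\vt r^{m-2}\ell^{-\gamma})$: use \eqref{N3} for the terms with an imaginary argument, and \eqref{N4} for the others. By \eqref{Fbound} and Taylor's formula, $\mathcal N$ is smooth.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

Take setting (S1), with $c=0$, $v^0=\Phi$, $K=1$ and $\tau_0=T$. Let $\mathcal R=N(\Phi)-1-\Box\Phi$. It is bounded away from the singularity. Near it, Lemma \ref{LN} with $\beta=\frac13$ and Lemma \ref{LL} give
\[
\re\mathcal R=-\frac n{2q\ell}\,\frac{\tau\vt}{r^2}+O(\ell^{-1}\vt^{4/3}),\qquad
\im\mathcal R=\frac2{\ell^m}\,\frac{\tau\vt}{r^2}\,\Delta\cP+O(r^{m-2}\ell^{-m}\vt^{4/3}).
\]
To leading order in $1/s$, the explicit terms are polynomials in $y$ of degrees $0$ and at most $m-2$. They are annihilated by $\Pi_2$ and $\Pi_m$ respectively. Hence \eqref{weights} yields $\|\mathcal R\|_{\mathbf F}\ls s_0^{-1/12}$.

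For small $T$, the map $h\mapsto\mathcal G(\mathcal N(h)+\mathcal R,0)$ is therefore a contraction on a closed ball of radius $Cs_0^{-1/12}$, which lies in $\mathcal O$. Its fixed point gives a solution $v=\Phi+h$ of \eqref{veq}. Then $u=\kappa v^{-1/(p-1)}$ solves \eqref{eq}. Since $|v|\approx\tau+r^2/\ell$ and $\arg v$ is small, we have $\inf\re u>0$, and $u$ blows up only at the origin. The form of $\Phi$ shows that the origin is a standard blowup point.

Since $\im v=-L^{-m}(\cP+o(r^m))$, formula \eqref{polar} shows that the polynomial given by Theorem \ref{T2} is $P$. This proves $i)$.

It remains to deduce $ii)$ and $iii)$ from $i)$. The argument also proves the last sentence of Theorem \ref{T2}. Where $u$ is locally bounded, $u^*$ exists by parabolic regularity. Letting $\tau\to0$ in $i)$ gives $iii)$.

For $ii)$, put $z=y/\sqrt\sigma$ and fix a large $C_0$. If $Y\le s^{C_0}$, then $\ell\sim s$, and $L=\sigma+O(\ln(2+|z|))$ by Lemma \ref{LL}. Therefore
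\begin{gather*}
w=f_0(z)\Big(1+O\Big(\frac{\ln(2+|z|)}s\Big)\Big),\\
\sigma^{m/2}e^{(m/2-1)s}w_2=f_0(z)^p\Big(P(z)+O\Big(\frac{(1+|z|)^m\ln(2+|z|)}s\Big)\Big).
\end{gather*}
The errors are $O(1/s)$, the second because $m<2q$. If $Y\ge s^{C_0}$, then
\[
|w|\ls(s/Y^2)^{1/(p-1)},\qquad e^{(m/2-1)s}|w_2|\ls s^qY^{m-2q}.
\]
For large $C_0$, every term in \eqref{unif1} and \eqref{unif2} is then $O(1/s)$. \qed

\section{The proof of Theorem \ref{T2}}\label{S4}

In this section the origin is a standard blowup point of $u$, and constants may depend on $u$.

\subsection{A first approximation}

\begin{lemma}\label{Lfirst}
Let $v_*=\tau+|x|^2/(4q\ell)$. As $r\to0$,
\[
u=\kappa v_*^{-\frac1{p-1}}(1+o(1)),\qquad \nabla u=o\big(v_*^{-\frac1{p-1}-\frac12}\big).
\]
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any sequence $(x_k,\tau_k)\to0$. Let $\ell_k$ be the corresponding values of $\ell$, and put $\theta_k=2\tau_k+4|x_k|^2/(K_0^2\ell_k)$. Then $|\ln\theta_k|\sim\ell_k$. We may assume that
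\[
\tau_k/\theta_k\to\xi_\infty,\qquad x_k/\sqrt{\theta_k|\ln\theta_k|}\to z_\infty,\qquad 2\xi_\infty+4|z_\infty|^2/K_0^2=1 .
\]
In the coordinates $(x,\tau)$, put $u_k(x,\xi)=\theta_k^{1/(p-1)}u(x_k+\sqrt{\theta_k}\,x,\theta_k\xi)$ for $0<\xi\le1$. Then $|u_k|\le M\xi^{-1/(p-1)}$, and $u_k(\cdot,1)\to f_0(z_\infty)$ locally uniformly. Parabolic compactness and uniqueness give
\[
u_k\to\kappa\big(\xi+|z_\infty|^2/(4q)\big)^{-\frac1{p-1}}
\]
locally uniformly for $0<\xi<1$, together with the spatial gradients. This proves the claim if $\xi_\infty>0$.

Suppose that $\xi_\infty=0$, so that $z_\infty\ne0$. It is enough to bound $u_k$ on $B_1\times(0,1)$, since parabolic estimates then extend the convergence to $\xi=0$. The argument is a variant of the threshold lemma of Giga and Kohn \cite{GK89}. For $|x_0|\le2$ and $s=-\ln\xi$, the function $U=\xi^{1/(p-1)}|u_k(x_0+\sqrt\xi\,y,\xi)|$ satisfies, by Kato's inequality,
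\[
\partial_sU+\A U\le\Big(\min(U,M)^{p-1}-\frac1{p-1}\Big)U .
\]
The function
\[
B=\epsilon e^{-\frac{s-s_1}{2(p-1)}}(1+|y|^2/R^2)^j
\]
is a supersolution for $s\ge s_1$ if $j\ge2M^{p-1}$, $R$ is large and $(2^j\epsilon)^{p-1}\le\frac1{4(p-1)}$. Indeed, $|\Delta B|\le C_jB/R^2$. For $|y|\ge R$, the drift contributes at least $jB/2$, while for $|y|\le R$ we have $B\le2^j\epsilon$.

Choose $s_1$ so that the limit of $U(\cdot,s_1)$ is less than $\epsilon$. For large $k$, we have $U\le B$ at $s_1$, and hence afterwards. Taking $y=0$ gives $|u_k|^{p-1}\le C\xi^{-1/2}$ on $B_2\times(0,1)$. Thus $e^{2C\sqrt\xi}|u_k|$ is subcaloric there, and the integral of its $(p-1)$th power is bounded. The mean value inequality, which holds for every positive exponent, gives the required bound.
\end{proof}

Near the singularity, $v=u^{1-p}/(p-1)$ is therefore well defined, and
\begin{equation}\label{rough}
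v=v_*(1+o(1)),\qquad |\nabla v|=o(\sqrt{v_*}),\qquad v_*\approx r^2/(\ell\vt).
\end{equation}
Fix a small $r_0$ and work on $S_{\tau_0}$ with $\tau_0=r_0^2$. Put
\[
\psi=\chi(v-\tau),\qquad f=\Box\psi,\qquad \Psi=e^s\hat\psi .
\]
Then $f=-q(\nabla\psi)^2/v$ for $|x|\le r_0$, and $f$ is bounded for $|x|\ge r_0$. Moreover $\partial_s\Psi=(1-\A)\Psi+\hat f$, and $\|\Psi\|$ is bounded. We decompose
\[
\Psi=H_A+R,\qquad H_A=\Pi_2\Psi=y\cdot A(s)y-2\tr A(s),
\]
where $A(s)$ is a complex symmetric matrix.

\subsection{A priori estimates}

\begin{lemma}\label{Lap}
We have $[\psi]\ls r^2/\ell$, $\|R\|+\|\nabla R\|\ls s^{-2}$ and $4qsA(s)\to I$. Moreover, at any point with $r$ small,
\begin{equation}\label{psiQ}
[\psi-Q]\ls r^2\ell^{-4/3},
\end{equation}
where $Q=x\cdot Ax-2\tau\tr A$ and the matrix $A$ is frozen at $s=\ell-\ln4$.
\end{lemma}

\begin{proof}
Let $0<\epsilon<1$ and $\omega=1/\ell+\epsilon$. By \eqref{rough}, the quantity
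\[
M=\sup\frac{|\psi|+rY^{-1/3}|\nabla\psi|}{r^2\omega}
\]
is finite. Given $\eta>0$, \eqref{rough} also gives $q|\nabla v/v|\le\eta\tau^{-1/2}$ for small $r$. Hence
\[
|f|\le K\omega Y^{4/3},\qquad K=\eta M+C_\eta,
\]
where $C_\eta\ge1$ does not depend on $\epsilon$. Lemma \ref{Lmodes} gives $\|R\|\ls K(1/s+\epsilon)$. Lemma \ref{Lpoint}(ii) then gives
\[
|\psi-Q|+rY^{-1/3}|\nabla(\psi-Q)|\ls Kr^2\omega,
\]
with $Q$ as in the statement if $4r^2\le\tau_0$, and $Q=0$ otherwise.

Let $\tau\to0$ with $r$ fixed. By \eqref{rough}, $\limsup|\psi|\ls r^2/\ell$. Therefore $|x\cdot Ax|\ls Kr^2\omega$ for all $|x|=r$, and so $|A|\ls K\omega$. It follows that $M\le C(\eta M+C_\eta)$, with $C$ independent of $\eta$ and $\epsilon$. Fix $\eta$ small and let $\epsilon\to0$. We obtain $|\psi|\ls r^2/\ell$ and $|\nabla\psi|\ls r\ell^{-1}Y^{1/3}$.

Now $|f|\ls\ell^{-1}Y^{2/3}$, so Lemma \ref{Lpoint}(i) with $Q=0$ gives $[\psi]\ls r^2/\ell$. In turn,
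\[
|f|\ls\vt/\ell\le\ell^{-4/3}Y^{2/3},\qquad \|\hat f\|\ls s^{-2}.
\]
Lemma \ref{Lmodes} gives the bound on $R$, and Lemma \ref{Lpoint}(i) gives \eqref{psiQ}. Letting $\tau\to0$ in \eqref{psiQ} and comparing with \eqref{rough}, we get $4qsA(s)\to I$.
\end{proof}

\subsection{The null modes and the proof of \eqref{main1}}

By Lemma \ref{Lap}, $\Psi$, $R$ and their gradients are $O(\jy^3/s)$. For $|x|\le r_0$ we have $\hat f=-q(\nabla\Psi)^2/(1+\Psi)$ and $|1+\Psi|\ge\frac12$. Expanding,
\[
\hat f=-4q\,y\cdot A^2y-4q\,Ay\cdot\nabla R+4q\,(y\cdot A^2y)H_A+\mathcal E,
\]
where, for some constant $C$,
\[
|\mathcal E|\ls|\nabla R|^2+\jy^C\big(s^{-2}(|R|+|\nabla R|)+s^{-4}\big).
\]
Since $|\nabla R|^2\ls\jy^2s^{-1/2}|\nabla R|^{3/2}$, H\"older's inequality gives $\Pi_j\mathcal E=O(s^{-7/2})$ for each $j$.

In particular $\Pi_4\hat f=O(s^{-3})$, and so $\Pi_4R=O(s^{-3})$. The projection $\Pi_2(Ay\cdot\nabla R)$ depends only on $\Pi_2R=0$ and on $\Pi_4R$. It is therefore $O(s^{-4})$. Consequently
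\[
A'=-4qA^2+\mathcal C(A)+O(s^{-7/2}),\qquad H_{\mathcal C(A)}=4q\,\Pi_2\big((y\cdot A^2y)H_A\big).
\]
The map $\mathcal C$ is cubic, and $\mathcal C(I)=4q(2n+8)I$ by \eqref{herm}. The inverse matrix satisfies
\[
(A^{-1})'=4qI-A^{-1}\mathcal C(A)A^{-1}+O(s^{-3/2}).
\]
A first integration gives $A^{-1}=4qsI+O(\ln s)$. Substituting this back gives $(A^{-1})'=(4q-(2n+8)/s)I+O(s^{-3/2})$. Hence $A^{-1}=4q\sigma I+O(1)$. We conclude that
\begin{equation}\label{psi2}
\Big\|\Psi-\frac H{4q\sigma}\Big\|\ls s^{-2},\qquad \Big[\psi-\frac\cH{4q\ell}\Big]\ls r^2\ell^{-4/3}\quad\text{for small }r .
\end{equation}

Thus Lemma \ref{LN} applies to $v$ with $\beta=\frac13$. Let $\zeta=\psi-\chi\cH/(4qL)$. By \eqref{N1}, Lemma \ref{LL} and the inequality $\tau\vt/r^2\le1/\ell$,
\[
|\Box\zeta|\ls\ell^{-2}(1+\ell\vt^{4/3}),\qquad \|\hat\zeta\|\ls e^{-s}s^{-2}.
\]
Lemma \ref{Lpoint}(iii) gives $|\zeta|\ls r^2/\ell^2$, which is \eqref{main1}.

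\subsection{The imaginary part}

Assume that $u$ is not real. On all of $\R^n$, we have
\[
\partial_sw_2=(1-\A+W)w_2,\qquad W=\frac p2\int_{-1}^1(w_1+i\theta w_2)^{p-1}\,d\theta-q .
\]
The potential $W$ is bounded because the blowup is of Type I. Near the singularity, \eqref{main1} gives $\arg u=O(\vt/\ell)$, so
\[
W+q=\frac q{1+\Psi}\big(1+O(\vt/\ell)\big).
\]
Put $W_0=-q|y|^2/(4qs+|y|^2)$. Using \eqref{main1} for $|y|\le s$ and the boundedness of $W$ elsewhere, we obtain
\begin{equation}\label{Wexp}
|W-W_0|\le o(1)\Big(1+\frac{|y|}{\sqrt s}\Big),\qquad W=-\frac H{4\sigma}+O\Big(\frac{\jy^4}{s^2}\Big).
\end{equation}

\emph{Step 1: The dominant mode.} Lemma \ref{Lfreq} provides an integer $m\ge2$ with the following property. For $g=e^{(m/2-1)s}w_2$ and $\mu=\|\Pi_mg\|$, we have $\|g\|\sim\mu$ and $\mu'/\mu\to0$.

Since $W$ is bounded, $|g(s)|\le Ce^{-2\A}|g(s-2)|$. The operator $e^{-2\A}$ is bounded from $L^2_\rho$ to $L^4_\rho$ \cite{Nel}. Hence $\|\jy^jg\|\ls\mu$ for every $j$, and $\|Wg\|\ls\mu/s$. Lemma \ref{Lmodes} gives $\|g-\Pi_mg\|\ls\mu/s$. By \eqref{Wexp} and \eqref{herm},
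\[
(\Pi_mg)'=-\frac m\sigma\Pi_mg+O(\mu s^{-2}),\qquad\text{so}\qquad (\sigma^m\Pi_mg)'=O\big(s^{-2}\|\sigma^m\Pi_mg\|\big).
\]
Therefore $\sigma^m\Pi_mg$ converges at rate $1/s$ to a nonzero limit. We write this limit as $\kappa^pH_P$, which defines $P$.

Let $h=-\im\psi$ and $\zeta=h-\chi L^{-m}\cP$. For $|x|\le r_0$, \eqref{polar} gives $e^s\hat h=\kappa^{-p}w_2(1+O(\jy^C/s))$. With Lemma \ref{LL}, we deduce
\begin{equation}\label{zetaL2}
\|\hat h\|\ls e^{-ms/2}s^{-m},\qquad \|\hat\zeta\|\ls e^{-ms/2}s^{-m-1}.
\end{equation}

\emph{Step 2: Pointwise bounds.} By \eqref{N2} and \eqref{N4}, for small $r$,
\begin{equation}\label{heq}
\Box h=-\frac\vt{r^2}x\cdot\nabla h+O\big(r^{-2}\vt^{4/3}[h]\big).
\end{equation}
Let $\omega=r^{m-2}\ell^{-m}+\epsilon$ and $M=\sup[h]/(r^2\omega)$, which is finite by Lemma \ref{Lap}. Since $\vt\le s^{-1/3}Y^{2/3}$, for every $\eta>0$ we have
\[
|\Box h|\le(\eta M+C_\eta)\,\omega Y^{2/3},
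\]
with $C_\eta\ge1$ independent of $\epsilon$. Lemma \ref{Lpoint}(i) with $Q=0$ and \eqref{zetaL2} give $M\le C(\eta M+C_\eta)$. Fixing $\eta$ small and letting $\epsilon\to0$, we get $[h]\ls r^m\ell^{-m}$.

It follows that $|\Box\zeta|\ls\vt r^{m-2}\ell^{-m}\le r^{m-2}\ell^{-m-1/3}Y^{2/3}$. Another application of Lemma \ref{Lpoint}(i) yields
\begin{equation}\label{hC1}
[\zeta]\ls r^m\ell^{-m-1/3}.
\end{equation}
Insert this in \eqref{heq}, and use Lemma \ref{LL} and $x\cdot\nabla\cP=m\cP+2\tau\Delta\cP$. The result is
\[
|\Box\zeta|\ls r^{m-2}\ell^{-m-1}(1+\ell\vt^{4/3}).
\]
Lemma \ref{Lpoint}(iii) gives $|\zeta|\ls r^m\ell^{-m-1}$. By \eqref{polar}, this is \eqref{main2}. That formula clearly determines $m$ and $P$, and items $ii)$ and $iii)$ were deduced from it in Section \ref{S3}. \qed

\section{The proof of Theorem \ref{T3}}\label{S5}

We use setting (S2) for $\mathcal M$ and setting (S1) for $\mathcal M_P$. Let $d=\binom{n+m'}n$. This equals $n+1$ in the first case and $\binom{n+m}n$ in the second. The range of $\boldsymbol\Pi$ has real dimension $n+1+d$. Both sets are nonempty by Theorem \ref{T1}.

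\medskip
\emph{Step 1: A countable decomposition.} Fix $c,K\in\N$ and a rational $\tau_1\in(0,r_0^2]$. Let $\Sigma$ be the set of data in the class considered that satisfy the following, in coordinates centered at their own blowup point and time:
\begin{itemize}
\item[(a)] $T>\tau_1$, and $\sup_{\R^n\times(0,T)}(\tau+r^2/\ell)|u|^{p-1}<K$;
\item[(b)] on $S_{\tau_1}$, we have $u+c\ne0$, $\sup|\arg(u+c)|<\frac\pi{2p}$ and $\|v-\Phi\|_{\mathbf E}<K$, where $v=(u+c)^{1-p}/(p-1)$.
\end{itemize}

Every datum of the class lies in some $\Sigma$. Indeed, $\arg u\to0$ at the singularity and $u$ is bounded elsewhere, so the condition on the argument holds for large $c$. Near the singularity, let $\tilde v=u^{1-p}/(p-1)$. Then $v=\Theta(\tilde v)$, where
\[
\Theta(\xi)=\xi\big(1+c\,\xi^{1/(p-1)}/\kappa\big)^{1-p}=\xi+O(|\xi|^q).
\]
This function is holomorphic for small $\xi$ in a sector around the positive axis, and real on that axis. Cauchy's estimates give $[v-\tilde v]\ls r^{2q}$ and $[\im(v-\tilde v)]\ls r^{2q-2}[\im\tilde v]$. Thus $v-\Phi\in\mathbf E$, by \eqref{psi2} and \eqref{hC1}.

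It now suffices to show that each $\Sigma$ is a submanifold of codimension $d$. Fix $u_0^0\in\Sigma$, with solution $u^0$ blowing up at $(0,T^0)$, and let $v^0$ be the corresponding function.

\medskip
\emph{Step 2: Fixed blowup point and time.} Apply Lemma \ref{Lnl} to $v^0$, with $2K$ in place of $K$. Choose $\tau_0\le\tau_1$ so small that $h\mapsto\mathcal G(\mathcal N(h),\varphi)$ has Lipschitz constant at most $\frac12$ on $\mathcal O$.

For $h\in\mathcal O$, the function $v^0+h$ solves \eqref{veq} if and only if
\[
h=\mathcal G(\mathcal N(h),\varphi),\qquad \varphi=(1-\mathbf Z\boldsymbol\Pi)\hat h(s_0).
\]
For each $\varphi$ there is at most one such $h$. For small $\varphi$ there is exactly one, $h_\varphi$, and it depends smoothly on $\varphi$ by the implicit function theorem. For small $\phi\in C_b^1(\R^n,\C)$, define
\[
\Gamma(\phi)=\boldsymbol\Pi\big(\phi-\hat h_\varphi(s_0)\big),\qquad \varphi=(1-\mathbf Z\boldsymbol\Pi)\phi .
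\]
Then $\Gamma(\phi)=0$ if and only if $\phi$ is the initial value of a solution $h\in\mathcal O$. Moreover, $D\Gamma(0)\mathbf Z$ is the identity on the range of $\boldsymbol\Pi$. Each element of $\ker D\Gamma(0)$ is the initial value of a solution $k\in\mathbf E$ of $\Box k=N'(v^0)k$.

\medskip
\emph{Step 3: A local equation for $\Sigma$.} For $(u_0,a,T)$ near $(u_0^0,0,T^0)$, compute $v$ from $u(a+\cdot,T-\tau)$, and put
\[
\Xi(u_0,a,T)=\Gamma\big(\hat v(s_0)-\hat v^0(s_0)\big).
\]
This map is smooth. Indeed, $u^p$ is holomorphic near the closure of the range of $u^0$, so the solution depends smoothly on $u_0$ in every $C_b^j$ norm on compact subintervals of $(0,T^0)$.

We claim that, near $u_0^0$, we have $u_0\in\Sigma$ if and only if $\Xi(u_0,a,T)=0$ for some $(a,T)$ near $(0,T^0)$.

If $\Xi=0$, then $v=v^0+h_\varphi$ on $S_{\tau_0}$, with $h_\varphi$ small in $\mathbf E$. So $u$ belongs to the same class as $u^0$; for $\mathcal M_P$, the polynomial is identified by \eqref{polar}. The strict inequalities in (a) and (b) persist, by the smallness of $h_\varphi$ for $\tau\le\tau_0$ and by continuous dependence for $\tau\ge\tau_0$.

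Conversely, let $u_0^j\in\Sigma$ tend to $u_0^0$, with blowup at $(a_j,T_j)$. For each $t\in(0,T^0)$, eventually $T_j>t$, and $u^j(0,t)\to u^0(0,t)$. Since $|u^0(0,t)|\to\infty$ as $t\to T^0$, condition (a) forces $(a_j,T_j)\to(0,T^0)$.

The recentered differences $h_j=v^j-v^0$ satisfy $\|h_j\|_{\mathbf E}<2K$. Thus $|h_j/v^0|\le C\ell^{-1/4}<\delta/2$ for $r\le r_1$, with $r_1$ independent of $j$. On $r\ge r_1$, we have $h_j\to0$ uniformly. For $\tau\ge\epsilon$ this follows from continuous dependence, and (a) with parabolic estimates gives equicontinuity up to $\tau=0$. Hence $h_j\in\mathcal O$ for large $j$, so $\Xi(u_0^j,a_j,T_j)=0$. The claim follows.

\medskip
\emph{Step 4: Transversality.} We first show that $D_{(a,T)}\Xi$ is injective at the base point. If $(\dot a,\dot T)$ is in its kernel, then Step 2 and uniqueness for the linearized equation give
\[
\dot a\cdot\nabla v^0+\dot T\,\partial_tv^0=O(r^2).
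\]
At $x=0$, we have $\nabla v^0=O(\sqrt\tau)$ and $v^0\sim\tau$. Integrating in time gives $\dot T=0$. Next, $\nabla v^0=x/(2q\ell)+o(r/\ell)$, which gives $\dot a=0$.

We now show that $D_{u_0}\Xi$ is onto. Let $\mathcal S(t,t')$ be the evolution operator of $\Box\xi=p(u^0)^{p-1}\xi$, and let $t_1=T^0-\tau_0$. For $0<t'<t_1$, the adjoint of $\mathcal S(t',0)$ is injective on $L^2(\R^n)$, by backward uniqueness for the heat equation with a bounded potential. Thus $\mathcal S(t',0)(L^2\cap L^\infty)$ is dense in $L^2$. The operator $\mathcal S(t_1,t')$ is bounded from $L^2$ to $C_b^1$. For $\xi\in C_c^\infty$, we have $\mathcal S(t_1,t')\xi\to\xi$ in $C_b^1$ as $t'\to t_1$.

Hence the closure of $\mathcal S(t_1,0)L^\infty$ in $C_b^1$ contains $C_c^\infty$. This remains true after multiplication by $-(u^0+c)^{-p}$, which converts variations of $u$ into variations of $v$. Since $\mathbf Z$ takes values in $C_c^\infty$ and $D\Gamma(0)\mathbf Z$ is the identity, $D_{u_0}\Xi$ has dense range in a finite dimensional space. It is therefore onto.

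We can thus solve $n+1$ of the equations $\Xi=0$ for $(a,T)$ as smooth functions of $u_0$. The remaining $d$ equations form a submersion in $u_0$, whose zero set is locally $\Sigma$. Finally, a submanifold of positive codimension is nowhere dense, so $\mathcal M$ is meagre. \qed

\section{The proof of Theorem \ref{T4}}\label{S6}

For $K\in\N$, let $\mathcal T_K$ be the set of data whose solution blows up at a time $T\in[1/K,K]$, with
\[
(T-t)\|u(t)\|_{L^\infty}^{p-1}\le K\quad\text{on }[0,T).
\]
The union of these sets is the set of Type I data.

Each $\mathcal T_K$ is closed in $L^\infty$, and $T$ is continuous on it. Indeed, suppose that the data converge and that their blowup times tend to $T'$. By Gronwall's lemma, the solutions converge uniformly on compact subintervals of $[0,T')$. The limit satisfies both the upper bound and \eqref{lower} with $T'$.

We will use the following consequence of the explicit heat kernel:
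\begin{equation}\label{drift}
\|e^{t(\Delta+b\cdot\nabla)}\|_{L^\infty\to L^\infty}\le e^{t|\im b|^2/4},\qquad b\in\C^n .
\end{equation}

\subsection{A rigidity lemma}

\begin{lemma}\label{Lrig}
Let $u_0$ be bounded and holomorphic in the strip $\{\zeta\in\C^n:|\im\zeta|<\delta\}$. Assume that $u_0(\cdot+i\eta)\in\mathcal T_K$ for all $|\eta|<\delta$, and let $T$ be the blowup time of $u_0$. Then some sequence of real translates of $u_0$ converges locally uniformly to a constant of modulus at least $\kappa T^{-1/(p-1)}$.
\end{lemma}

\begin{proof}
Let $T(\eta)$ be the blowup time of $u_0(\cdot+i\eta)$. Let $u(\zeta,t)$ be the value at $(0,t)$ of the solution with datum $u_0(\cdot+\zeta)$. Since $u^p$ is complex $C^1$ on $\Omega$, the difference quotients in $\zeta$ converge by Gronwall's lemma. So $u$ is holomorphic in $\zeta$ on the open set $\{t<T(\im\zeta)\}$, and it solves the equation there.

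\emph{Step 1: $T(\eta)$ is constant.} Let $\eta\neq\eta'$ be close to each other. Put
\[
\theta=|\eta-\eta'|^2,\qquad b=(\eta'-\eta)/\theta,\qquad \Lambda=2\cdot4^pK,\qquad t_0=T(\eta)-\Lambda\theta>0 .
\]
Consider $U(x,t)=u(x+i\eta+i(t-t_0)b,t)$ for $t_0\le t\le t_0+\theta$, as long as $t<T(\eta+(t-t_0)b)$. It solves
\[
\partial_tU=\Delta U+ib\cdot\nabla U+U^p .
\]
Since $\theta|b|^2=1$, estimate \eqref{drift} gives
\[
\|U(t)\|_{L^\infty}\le2\|U(t_0)\|_{L^\infty}+2\int_{t_0}^t\|U\|_{L^\infty}^p\,dt' .
\]
Also $\theta\|U(t_0)\|_{L^\infty}^{p-1}\le K/\Lambda$. Hence $\|U(t)\|_{L^\infty}\le4\|U(t_0)\|_{L^\infty}$.

By \eqref{lower} and the continuity of $T(\cdot)$, the path cannot reach the graph of $T(\cdot)$. Therefore $T(\eta')>t_0$. Exchanging $\eta$ and $\eta'$, we obtain
\[
|T(\eta)-T(\eta')|\le\Lambda|\eta-\eta'|^2 .
\]
So $T(\eta)\equiv T$.

\emph{Step 2: A limit of translates.} The function $\mathsf w(\zeta,s)=\tau^{1/(p-1)}u(\zeta,t)$ is now bounded in the whole strip. Its $\zeta$-derivatives are bounded in smaller strips, and
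\[
\partial_s\mathsf w=\mathsf w^p-\frac{\mathsf w}{p-1}+e^{-s}\Delta\mathsf w .
\]
There is $s_1$ such that, for real $x$ and $s\ge s_1$, we have $\partial_s|\mathsf w(x,s)|<0$ whenever $|\mathsf w(x,s)|=\kappa/2$. By \eqref{lower}, choose $x_k\in\R^n$ with $|\mathsf w(x_k,k)|>\kappa/2$. Then $|\mathsf w(x_k,s)|>\kappa/2$ for $s_1\le s\le k$.

By Montel's theorem and the equation, a subsequence of the translates by $x_k$ converges. We again denote the limit by $\mathsf w$. It satisfies $|\mathsf w(0,s)|\ge\kappa/2$ for all $s\ge s_1$.

\emph{Step 3: The limit does not depend on $x$.} On a fixed complex ball around $0$, we have $|\mathsf w|\ge\kappa/4$ for $s\ge s_1$. There the function $V=\mathsf w^{1-p}/(p-1)$ and its reciprocal are bounded, and
\[
\partial_sV=V-1+e^{-s}\Big(\Delta V-q\frac{(\nabla V)^2}V\Big).
\]
Suppose that $V-1=O(e^{-js})$ on some ball, with $j\ge0$. By Cauchy's estimates, the last term is $O(e^{-(j+1)s})$ on any smaller ball. Integrating from $s=\infty$ gives $V-1=O(e^{-(j+1)s})$ there. Hence $V-1$ and $\nabla\mathsf w$ are $O(e^{-js})$ for every $j$, on a ball independent of $j$.

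The bounded function $g(y,s)=(\partial_{x_i}\mathsf w)(e^{-s/2}y,s)$ solves $\partial_sg=(1-\A+W)g$, where $W=p\mathsf w^{p-1}-q$. This potential is bounded, and it is $O(e^{-s})$ for $|y|\le\epsilon e^{s/2}$. So Lemma \ref{Lfreq} applies with $W_0=0$. But $\|g\|=O(e^{-js})$ for every $j$, and therefore $g\equiv0$.

The limit solution is thus independent of $x$, and it blows up at time $T$. The bound on its initial value is \eqref{lower}.
\end{proof}

\subsection{The conclusion of Theorem \ref{T4}}

\emph{Proof of $i)$.} Suppose that some $\mathcal T_K$ has an interior point in $BUC$. Bounded functions with compactly supported Fourier transform are dense in $BUC$. So there is an interior point of the form
\[
u_0=\phi+\epsilon\cos(Rx_1),\qquad \epsilon>0,
\]
where the Fourier transform of $\phi$ is supported in the ball of radius $R/2$. This function is entire and bounded in strips, and its small imaginary translates lie in $\mathcal T_K$. Any limit of its real translates has the form $\tilde\phi+\epsilon\cos(Rx_1+\alpha)$, with the same condition on $\tilde\phi$. Such a function is not constant, which contradicts Lemma \ref{Lrig}.

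\medskip
\emph{Proof of $ii)$.} For integer $p$, the maximal existence time is lower semicontinuous. So $\mathcal B$ is an open subset of a closed subset of $X$, and it is a Baire space. Suppose that $u_0$ is an interior point of $\mathcal T_K\cap\mathcal B$ relative to $\mathcal B$.

For small $\epsilon>0$, the datum $u(\epsilon)$ is also such a point, and it extends to a bounded holomorphic function in a strip. To see the latter, use \eqref{drift} to solve $\partial_tU=\Delta U+b\cdot\nabla U+U^p$, $U(0)=u_0$, for $|\im b|<1$. The solution is holomorphic in $b$, and it equals $u(x+bt,t)$ for real $b$. We replace $u_0$ by $u(\epsilon)$. Then $u_0(\cdot+i\eta)$ depends continuously on $\eta$ in $X$. When $X=C_0$, it belongs to $X$ by Montel's theorem.

Let $T(\eta)\in(0,\infty]$ be the maximal existence time of this datum. We claim that
\begin{equation}\label{three}
\min\{T(\eta),T(-\eta)\}\le T(0).
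\end{equation}
The minimum $T_*$ of $T(\theta\eta)$ over $|\theta|\le1$ is attained, and $T_*\le T(0)$. For $t<T_*$, the function $\lambda\mapsto u(x+\lambda\eta,t)$ is bounded and holomorphic for $|\im\lambda|\le1$. By the three lines theorem, it is bounded by the larger of the norms of the two solutions with parameters $\pm\eta$. So one of these two solutions blows up at $T_*$, which proves \eqref{three}.

The closed set $D=\{\eta:T(\eta)\le t_*\}$ and its reflection $-D$ therefore cover a neighborhood of $0$. Hence $D$ contains an open ball arbitrarily close to $0$. The corresponding data belong to $\mathcal B$, and so to $\mathcal T_K$.

Apply Lemma \ref{Lrig} to the datum at the center of this ball. A sequence of its translates converges to a constant of modulus at least $\kappa t_*^{-1/(p-1)}$. This contradicts the condition at infinity in the definition of $\mathcal B$. Thus each closed set $\mathcal T_K\cap\mathcal B$ is nowhere dense in $\mathcal B$. \qed

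\appendix

\section{Linear estimates}

\begin{lemma}[From Gaussian to pointwise bounds]\label{Lpoint}
Let $\omega=r^j\ell^{-\gamma}+\epsilon$, with $j,\gamma,\epsilon\ge0$. Let $h$ solve $\Box h=f$ on $S_{\tau_0}$. Assume that $h$ is bounded for $\tau$ away from $0$, and that $[h]\le r^2\omega$ at $\tau=\tau_0$. Fix a point $(x,\tau)\in S_{\tau_0}$. If $4r^2\le\tau_0$, let $Q$ be a polynomial solution of the heat equation such that
\[
\|(\hat h-\hat Q)(\ell-\ln4)\|\le r^2\omega .
\]
Otherwise let $Q=0$. At this point the following hold, with constants depending only on $n,j,\gamma$.
\begin{itemize}
\item[(i)] If $|f|\le\omega Y^{2/3}$ on the strip, then $[h-Q]\ls r^2\omega$.
\item[(ii)] If $|f|\le\omega Y^{4/3}$ on the strip, then $|h-Q|+rY^{-1/3}|\nabla(h-Q)|\ls r^2\omega$.
\item[(iii)] If $\gamma\ge1$, $\epsilon=0$ and $|f|\le\omega(1+\ell\vt^{4/3})$ on the strip, then $|h-Q|\ls r^2\omega$.
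\end{itemize}
\end{lemma}

\begin{proof}
Apply Duhamel's formula to $h-Q$, starting from $\tau_*=\min(4r^2,\tau_0)$. At points $(x',\tau')$ with $\tau'\le\tau_*$, we have $r'\le3r+|x-x'|$. Also $\omega(r')\le(1+r'/r)^{j+\gamma}\omega(r)$. Powers of $1+|x-x'|/r$ are absorbed by the heat kernel, since the elapsed time is at most $4r^2$.

The free term satisfies $[\,\cdot\,]\ls r^2\omega$. If $4r^2>\tau_0$, this follows from the bound at $\tau_0$. Otherwise, rescale by $2r$. The heat kernel and its gradient are then evaluated at a point of $\overline B_{1/2}$ and at a time in $[\frac34,1]$. Their quotients by $\rho$ are bounded in $L^2_\rho$, so the Cauchy--Schwarz inequality applies.

If $|f|\le\omega Y^\beta$, the source term and its gradient are bounded by constant multiples of
\[
\omega\int_\tau^{4r^2}\Big(\frac{r^2}{\tau'}\Big)^{\beta/2}d\tau'\qquad\text{and}\qquad
\omega\int_\tau^{4r^2}(\tau'-\tau)^{-1/2}\Big(\frac{r^2}{\tau'}\Big)^{\beta/2}d\tau' .
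\]
The first integral is $O(r^2)$. The second is $O(r)$ for $\beta=\frac23$, and $O(rY^{1/3})$ for $\beta=\frac43$.

For (iii), $\omega\ell$ is a weight of the same kind, and $\vt(x',\tau')\le(1+r'/r)^3(1+\ell\tau'/r^2)^{-1}$. It remains to note that
\[
\int_0^\infty\ell\,(1+\ell\tau'/r^2)^{-4/3}\,d\tau'=3r^2 .\qedhere
\]
\end{proof}

\begin{lemma}[Nonresonant modes]\label{Lmodes}
Let $\partial_sg=(\frac m2-\A)g+k$ for $s\ge s_0$. Assume that $\|g\|=O(e^{s/4})$ and $\|k\|\le\eta$, where $|\eta'|\le\eta/4$. Then
\[
\|(1-\Pi_m)g(s)\|\ls\eta(s)+e^{-(s-s_0)/2}\|g(s_0)\|.
\]
For $s\ge s_0+1$, the same bound holds for the gradient of $(1-\Pi_m)g$.
\end{lemma}

\begin{proof}
Integrate the modes $j<m$ from infinity and the modes $j>m$ from $s_0$. In both cases the spectral gap is at least $\frac12$. For the gradient, use Duhamel's formula on $[s-1,s]$ and the bound $\|\nabla e^{-t\A}\|\ls t^{-1/2}$.
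\end{proof}

\begin{lemma}[Finite order of vanishing]\label{Lfreq}
Let $g\not\equiv0$ be a bounded solution of $\partial_sg=(1-\A+W)g$ on $\R^n\times(s_*,\infty)$, with $W$ bounded. Assume that
\[
|W-W_0|\le o(1)\big(1+|y|/\sqrt s\big)\quad\text{as }s\to\infty,
\]
where $W_0=0$ or $W_0=-q|y|^2/(4qs+|y|^2)$. Then there is an integer $m\ge2$ such that
\[
\|g-\Pi_mg\|=o(\|g\|),\qquad \frac d{ds}\ln\|\Pi_mg\|\to1-\frac m2 .
\]
\end{lemma}

\begin{proof}
Where $g\ne0$, put $\Lambda=\langle(\A-W_0)g,g\rangle/\|g\|^2$ and $k=(W-W_0)g$. By $L^2$ parabolic regularity, $\Lambda$ is locally absolutely continuous, and
\begin{align*}
\Lambda'\|g\|^2&=-\langle\partial_sW_0\,g,g\rangle-2\|(\A-W_0-\Lambda)g\|^2+2\re\langle(\A-W_0-\Lambda)g,k\rangle\\
&\le\|\partial_sW_0\|_{L^\infty}\|g\|^2+\tfrac12\|k\|^2 .
\end{align*}
First use this identity with $W_0$ replaced by $0$. Then $\Lambda'$ is bounded above, and $(\ln\|g\|)'\ge-\Lambda-C$. So $g(s)\neq0$ for all large $s$.

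Now take the given $W_0$. Since $W_0\le0$,
\[
\||y|g\|^2\ls\|\nabla g\|^2+\|g\|^2\le(1+\Lambda)\|g\|^2 .
\]
Also $|\partial_sW_0|\ls1/s$. Hence $\Lambda'\le o(1)(1+\Lambda/s)$, which implies $\Lambda=o(s)$. Since $|W|\le o(1)+C|y|/\sqrt s$, we obtain $\|Wg\|\le\epsilon(s)\|g\|$ with $\epsilon(s)\to0$.

Put $X_j=\|\Pi_{\le j}g\|^2/\|g\|^2$. The spectral gap gives
\[
X_j'\ge X_j(1-X_j)-2\epsilon(s).
\]
Thus each $X_j$ tends to $0$ or to $1$. Choose $s_1$ such that $2\epsilon<\frac14$ for $s\ge s_1$, and choose $j$ with $X_j(s_1)>\frac12$. Then $X_j>\frac12$ for all $s\ge s_1$, so $X_j\to1$.

Let $m$ be the least index with $X_m\to1$. The first conclusion follows, and the second follows by projecting the equation. Since $g$ is bounded, $m\ge2$.
\end{proof}

\section{Some Taylor expansions}

We regard $N$ as a holomorphic function of $(v,\nabla v)\in\C^{1+n}$, and we denote its derivatives by $N^{(j)}$.

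\begin{lemma}[The nonlinearity]\label{LN}
Let $0<\beta<1$. Assume that $v=v_1+iv_2$ satisfies
\[
[v-\tau-\cH/(4q\ell)]\ls r^2\ell^{-1-\beta}\quad\text{for small }r.
\]
Then, for small $r$,
\begin{gather}
N(v)=-\frac{\vt|x|^2}{4q\ell r^2}+O(\ell^{-1}\vt^{1+\beta}),\label{N1}\\
N'(v)k=-\frac\vt{r^2}x\cdot\nabla k+O(r^{-2}\vt^{1+\beta}[k]),\label{N2}\\
|N^{(j)}(v)(k_1,\dots,k_j)|\ls\frac\vt\ell\prod_{i=1}^j\frac{\ell[k_i]}{r^2}.\label{N3}
\end{gather}
The same estimates hold at $v_1+i\theta v_2$ for $|\theta|\le1$. For $j\ge0$ and real $k_1,\dots,k_j$,
\begin{equation}\label{N4}
\im N^{(j)}(v)(k_1,\dots,k_j)=\frac12\int_{-1}^1N^{(j+1)}(v_1+i\theta v_2)(v_2,k_1,\dots,k_j)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
The hypothesis gives $\re v\approx\tau+r^2/\ell=r^2/(\ell\vt)$, $\arg v\to0$ and $v=\tau+O(r^2/\ell)$. Therefore
\[
\frac1v=\frac{\ell\vt}{r^2}(1+O(\vt)),\qquad \nabla v=\frac x{2q\ell}+O(r\ell^{-1-\beta}),\qquad 2q\frac{\nabla v}v=\frac\vt{r^2}\big(x+O(r\vt^\beta)\big).
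\]
This gives \eqref{N1} and \eqref{N2} for the term $-q(\nabla v)^2/v$.

On the polydisc around $(v,\nabla v)$ with radii $\epsilon r^2/\ell$ and $r/\ell$, where $\epsilon$ is small, this term is $O(\vt/\ell)$. The rest of $N$ is $O(|v|^{1/(p-1)})=O(\ell^{-3})$ there. Cauchy's estimates give \eqref{N3}, and they show that the rest of $N$ is negligible in \eqref{N1} and \eqref{N2}.

Finally, $v_1+i\theta v_2$ satisfies the same hypothesis as $v$. Formula \eqref{N4} follows from $N(\bar v)=\overline{N(v)}$ and the fundamental theorem of calculus.
\end{proof}

\begin{lemma}[The logarithmic factor]\label{LL}
Let $P$ be homogeneous of degree $m$, and let $k\ge1$. For small $r$,
\begin{gather*}
|L-\sigma|\le(1+\nu)\ln(1+Y^2/\ell),\qquad [(L^{-k}-\ell^{-k})\cP]\ls r^m\ell^{-k-1}\ln\ell,\\
\Box(L^{-k}\cP)=-k\ell^{-k}\frac\vt{r^2}\cP+O(r^{m-2}\ell^{-k}\vt^{4/3}).
\end{gather*}
In particular, $|L^{-k}-\sigma^{-k}|\ls s^{-k-1}Y^C$ for some $C$.
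\end{lemma}

\begin{proof}
We have $L-\sigma=-\ln(1+Y^2/\ell)+\nu\ln(s/\ell)$ and $1\le s/\ell\le1+Y^2/\ell$. This gives the first bound. Together with $L\approx\ell\ge s/Y$, it gives the last one.

Direct differentiation yields
\[
|\nabla L|\ls\frac\vt r,\qquad |\Delta L|\ls\frac\vt{r^2},\qquad \partial_tL=\frac\vt{r^2}(\ell+O(1)).
\]
The other two estimates follow from these, from $\Box\cP=0$, from $L=\ell+O(\ln\ell)$, and from $(\ln\ell)/\ell\ls\vt^{1/3}$.
\end{proof}

\end{document}
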